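\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\AT}{\SH(\R)^{\mathrm{AT}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\MZ}{\mathrm{M}\Z}
\newcommand{\MF}{\mathrm{M}\F_2}
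\newcommand{\uZ}{\underline{\Z}}
\newcommand{\uF}{\underline{\F}_2}
\newcommand{\Mfg}{\mathcal{M}_{\mathrm{fg}}}
\newcommand{\ta}{\mathsf{ta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator*{\colim}{colim}

\title{Galois reconstruction over $\R$ by realizing the effective tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burklund, Hahn and Senger that
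$2$-adic Artin--Tate $\R$-motivic spectra deform $C_2$-spectra, with an
algebraic special fiber and an explicit filtered model. We show directly that
Betti realization of the effective tower is a symmetric monoidal equivalence
onto the model. The deformation parameter, the generic fiber and the $2$-adic
Heller--Ormsby theorem, which were prerequisites of the original argument,
become corollaries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

After completion at a prime, cellular motivic spectra over $\C$ can be described
without algebraic geometry. Inverting the class $\tau$ gives ordinary spectra,
killing it gives sheaves on the moduli stack $\Mfg$ of formal groups \cite{GWX},
and the whole category can be rebuilt from $\MU$ \cite{Pst,GIKR}. Burklund, Hahn
and Senger \cite{BHS} found the counterpart of this picture over $\R$, where
$\Spec\C$ has to be admitted as an additional cell.

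\begin{dfn}
Let $T\in\SH(\R)$ be the pointed projective line. The category $\AT$ of
\emph{Artin--Tate} spectra is the localizing subcategory generated by $T^w$ and
$T^w\otimes\Spec\C_+$ for $w\in\Z$. A subscript $i2$ on a category denotes
modules over its $2$-completed unit.
\end{dfn}

Let $S^\C$ be the cofiber of $\Spec\C_+\to\one$, and let $Q$ be the pointed conic
$x^2+y^2=1$. Hu showed that $Q\otimes S^\C\simeq T$ \cite[Proposition 1.1]{Hu}.
So both factors are invertible, and we can form the \emph{spheres of weight $w$},
\[
 S^{p,q,w}=\Sigma^{p-w}(S^\C)^{q-w}\otimes T^w .
\]
For example $T=S^{1,1,1}$ and $Q=S^{1,0,1}$. The Betti realization
$\Be S^{p,q,w}$ is $S^{p+q\sigma}$.

On the topological side, put $\rho=1+\sigma$, and let
$P_{2n}=\Sigma^{n\rho}\tau_{\ge0}\Sigma^{-n\rho}$ be the $2n$th regular slice
cover. The cobar construction on Real bordism gives a commutative algebra
\[
 R_\bullet=\Tot\bigl(P_{2\bullet}\MU_{\R,2}^{\otimes *+1}\bigr)
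\]
in filtered $C_2$-spectra. On the algebraic side, let $\omega^w\in\QCoh(\Mfg)$ be
the line bundle given by the comodule $\MU_*(S^{2w})$. As in \cite{BHS},
$\IndCoh(\Mfg)$ is the ind-completion of the thick subcategory generated by these
line bundles.

We prove the main theorem of \cite{BHS}, in the precise form given by Theorems
3.2, 4.3 and 5.1 of that paper.

\begin{thm}[Burklund--Hahn--Senger]\label{thm:main}
In $\AT_{i2}$ there is a map $\ta\colon S^1\to Q_2$, unique up to homotopy, whose
Betti realization is the identity. It has the following properties.
\begin{enumerate}
\item[(GT)] Betti realization is a symmetric monoidal equivalence from the
$\ta$-local objects of $\AT_{i2}$ to $\Sp_{C_2,i2}$.
\item[(AD)] The cofiber $C\ta$ of $\ta\colon S_2^{0,0,-1}\to\one_2$ is a
commutative algebra, and there is a symmetric monoidal equivalence under
$\Sp_{C_2,i2}$,
\[
 \Mod(\AT_{i2};C\ta)\simeq\Mod(\Sp_{C_2,i2};\uZ_2)\otimes_\Z\IndCoh(\Mfg).
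\]
It takes $C\ta\otimes S^{p,q,w}$ to
$\Sigma^{(p-w)+(q-w)\sigma}\uZ_2\otimes\omega^w$. In particular, it identifies the
dualizable objects of the two sides.
\item[(GR)] There is a symmetric monoidal equivalence under $\Sp_{C_2,i2}$,
\[
 \AT_{i2}\simeq\Mod(\Sp_{C_2,i2}^{\Fil};R_\bullet).
\]
It takes $S_2^{p,q,w}$ to $\Sigma^{p+q\sigma}R_\bullet(w)$, the map $\ta$ to the
shift map, and Betti realization to the colimit functor.
\end{enumerate}
\end{thm}

Here $\Sp_{C_2,i2}$ acts on motivic spectra through the functor $c$ of
Recollection~\ref{rec:betti}. The right side of (AD) is what \cite{BHS} call the
derived category of Mackey-functor $\MU_*\MU$-comodules.

\subsection{The argument and its relation to earlier work}

Let $f_nX\to X$ be the universal map to $X$ from an object built of spheres of
weight at least $n$. The equivalence in (GR) is
\[
 X\longmapsto\bigl(\cdots\to\Be f_1X\to\Be f_0X\to\Be f_{-1}X\to\cdots\bigr).
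\]
For formal reasons this is a symmetric monoidal functor to modules over the image
of the unit. It is therefore an equivalence as soon as it is an isomorphism on
maps out of the unit, which is a single statement about Betti realization
(Theorem~\ref{thm:compare}). That statement passes from $\MZ$ to $\MGL$ along the
monomial filtration, and from $\MGL$ to the sphere by descent. The same filtration
identifies the image of the unit with $R_\bullet$ and supplies the calculation
needed for (AD).

The proof in \cite{BHS} runs in the opposite direction. It constructs $\ta$ from
roots of unity on $Q$. It then proves (GT), using the motivic dual Steenrod
algebra and the full faithfulness of $c$ \cite{HO,HO2}. Next it builds a coherent
functor out of filtered spectra and applies monadicity. Finally it computes the
right adjoint, by comparing two effective filtrations and invoking Heard's slice
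comparison theorem \cite{Heard}. None of these steps occurs below. For (AD) we
keep their idea of untwisting by $\Sigma^{n\rho}$ and comparing cosimplicial rings
in an ordinary category. However, one equivalence of ordinary categories
(Lemma~\ref{lem:free}) provides both the twist and the comparison. It replaces
their twisted $t$-structures, Euler characteristics and derived categories of
Mackey functors. We also do not need the Hu--Kriz calculation of
$\pi_{*\rho}\MU_\R$.

Several of the ideas are borrowed. Levine used the realization of the effective
tower over $\C$ to compare motivic and classical stems, and related it to the
Adams--Novikov filtration \cite{Lev14,Lev15}. Over $\R$ the functor
$\Be f_\bullet$ appears in \cite[\S4.2]{BHS}, as a formula for an equivalence
that has already been constructed. The monomial filtration is that of Spitzweck
\cite{Spi} and Hill--Hopkins--Ravenel \cite{HHR}, and
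Proposition~\ref{prop:tower}(3) is a version of a case of Heard's theorem.
Comparing the two spheres through their descent resolutions follows \cite{HO},
where mod $p$ homology is used in place of bordism.

Later work has pursued greater generality by other methods.
Bachmann--Kong--Wang--Xu obtain algebraic special fibers over all fields from the
Chow $t$-structure \cite{BKWX}. Bachmann--Burklund--Xu reconstruct cellular
categories over fields of small cohomological dimension using \'etale cobordism
\cite{BBX}. Allen--Piessevaux treat equivariant motivic spectra over $\C$ using
sheaves on pure objects \cite{AP}. We do not use these results.

\subsection{Inputs}

These are the results we quote. The deep ones are Voevodsky's calculation of the
cohomology of a point, the Hopkins--Morel--Hoyois theorem and the convergence
theorem of Hu--Kriz--Ormsby. All three also underlie \cite{BHS}, the second by way
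of \cite{Heard}.

\begin{rec}[Realization]\label{rec:betti}
Betti realization $\Be\colon\SH(\R)\to\Sp_{C_2}$ is a symmetric monoidal left
adjoint. It takes $T$ to $S^\rho$, $\Spec\C_+$ to $C_{2+}$, and the commutative
algebra $\MGL$ to $\MU_\R$. It takes $\MZ$ to $\uZ$ by \cite[Theorem 4.17]{HO}.
The same paper constructs a symmetric monoidal left adjoint
$c\colon\Sp_{C_2}\to\AT$ with $\Be\circ\,c\simeq\mathrm{id}$ and
$c(S^{p+q\sigma})\simeq S^{p,q,0}$.
\end{rec}

\begin{rec}[The cohomology of a point]\label{rec:point}
Motivic cohomology vanishes in negative weights. By \cite{Voe},
\[
 H^{*,*}(\R;\F_2)=\F_2[\tau,[-1]]\qquad\text{and}\qquad H^{*,*}(\C;\F_2)=\F_2[\tau].
\]
Here $\tau\in H^{0,1}$ restricts to $\tau$, and its Bockstein is the class
$[-1]\in H^{1,1}$ of the map $-1\colon S^0\to\mathbb G_m$. In topology,
$\bigoplus_{m\ge0}\pi^{C_2}_{*-m\sigma}\uF=\F_2[u,a]$ \cite[\S6]{HK}. The class $a$
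is that of $S^0\to S^\sigma$. The class $u$ has degree $1-\sigma$, and its
underlying class is nonzero.
\end{rec}

\begin{rec}[Algebraic cobordism]\label{rec:mgl}\leavevmode
\begin{enumerate}
\item $\MGL$ is a colimit of Thom spectra of rank zero virtual bundles on
Grassmannians. By purity for the Schubert cells, each of these is a finite
iterated extension of objects $T^m$ with $m\ge0$; see \cite{Wendt}.
\item $\MGL\otimes\MGL\simeq\MGL[b_1,b_2,\dots]$ is a sum of objects
$T^m\otimes\MGL$ with $m\geq 0$, finitely many for each $m$ \cite[\S6]{Hoy}.
\item For suitable polynomial generators $x_i\colon T^i\to\MGL$ of the Lazard
ring, $\MGL/(x_1,x_2,\dots)\simeq\MZ$ \cite[Theorem 7.12]{Hoy}.
\end{enumerate}
\end{rec}

\begin{rec}[Connectivity and convergence]\label{rec:conv}
Let $k$ be $\R$ or $\C$.
\begin{enumerate}
\item The mapping spectrum $\map_{\SH(k)}(T^w,T^m)$ is $(m-w)$-connective
\cite{Morel}.
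\item In $\SH(k)$, the map $\one\to\Tot\MGL^{\otimes*+1}$ is an isomorphism on
bigraded homotopy groups after $2$-completion. Indeed, its target is
$\one^\wedge_\eta$ \cite[Theorem 2.3]{BO}, and
$\one^\wedge_2\to\one^\wedge_{2,\eta}$ is an isomorphism on bigraded homotopy
groups \cite[Theorem 1]{HKO}.
\item In spectra, $\Ss\to\Tot\MO^{\otimes*+1}$ is the $2$-completion, because $\MO$
is a connective ring spectrum with $\pi_0\MO=\F_2$ \cite[Theorem 6.6]{Bou}.
\end{enumerate}
\end{rec}

\subsection*{Notations and conventions}

Categories are $\infty$-categories, and $\map$ is the mapping spectrum. Our
conventions for filtered objects are in Appendix~\ref{app:fil}.

We write $\cC$ and $\cE$ for the categories of $2$-complete objects of $\AT$ and
$\Sp_{C_2}$. When we work in them, objects, colimits, tensor products and the
functor $\Be\colon\cC\to\cE$ are implicitly completed. If $G$ is the completion of
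a compact object, then $\map(G,-)$ preserves colimits as a functor to $2$-complete
spectra. Recall also that $2$-completion preserves connectivity, both of spectra
and of $C_2$-spectra.

Let $\cC^f\subset\cC$ and $\cE^f\subset\cE$ be the thick subcategories generated by
the spheres. Completing a dualizable object amounts to tensoring it with the
completed unit, so
\[
 \AT_{i2}\simeq\Ind(\cC^f)\qquad\text{and}\qquad\Sp_{C_2,i2}\simeq\Ind(\cE^f).
\]
On these categories $\Be$ and $c$ are defined by ind-extension. The spectra
$\MU_\R^{\otimes k}$ are of finite type, so they too are completed by tensoring
with $\Ss_2$. Hence the tensor powers that define $R_\bullet$ are the same in
$\Sp_{C_2,i2}$ and in $\cE$.

We call $T^w$ and $T^w\otimes\Spec\C_+$ the \emph{generators of weight $w$}. They
generate the same thick subcategory as the spheres of weight $w$. To see this,
note that $\Spec\C_+\otimes S^\C\simeq\Sigma\Spec\C_+$, so that for all $q\in\Z$
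there is a cofiber sequence $\Sigma^q\Spec\C_+\to(S^\C)^q\to(S^\C)^{q+1}$.

\section{The effective tower of $\MGL$}\label{sec:tower}

In this section we determine the effective towers of the tensor powers of $\MGL$,
together with their realizations.

\begin{dfn}
Let $\cC_{\ge n}\subset\cC$ be the localizing subcategory generated by the spheres
of weight at least $n$, and let $f_n$ be the coreflection onto it. Let
$\cK_n\subset\cC_{\ge n}$ be the closure of $\{T^m: m\ge n\}$ under colimits and
extensions.
\end{dfn}

The right orthogonal of $\cC_{\ge n}$ is closed under colimits, so $f_n$ preserves
colimits. Tensoring with a sphere $G$ of weight $w$ is an autoequivalence that
carries $\cC_{\ge n-w}$ onto $\cC_{\ge n}$. Hence
\begin{equation}\label{eq:shift}
 G\otimes f_{n-w}X\simeq f_n(G\otimes X)\quad\text{over }G\otimes X.
\end{equation}
Note also that $\cK_m\otimes\cK_n\subset\cK_{m+n}$, and that $\Sigma^{-n\rho}\Be X$
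is connective for $X\in\cK_n$.

\begin{prop}\label{prop:tower}
Let $E=\MGL^{\otimes k}$ with $k\ge1$. Then $f_0E=E$, and for every $n\in\Z$:
\begin{enumerate}
\item $f_nE$ lies in $\cK_n$;
\item $f_nE/f_{n+1}E$ is a finite sum of copies of $T^n\otimes\MZ$;
\item the map $\Be f_nE\to\Be E$ is the slice cover $P_{2n}\Be E\to\Be E$.
\end{enumerate}
\end{prop}

\begin{proof}
By Recollection~\ref{rec:mgl}(1) we have $E\in\cK_0$, so $f_nE=E$ for $n\le0$. By
Recollection~\ref{rec:mgl}(2) and \eqref{eq:shift}, it is enough to prove (1) and
(2) for $E=\MGL$ and $n\ge 0$.

Let $\Lambda$ be the tensor product over $i\ge1$ of the free associative algebras
on $T^i$, graded by placing $T^i$ in degree $i$. Then $\Lambda_0=\one$, and
$\Lambda_n$ is a finite sum of copies of $T^n$. Since $\MGL$ is commutative, the
$x_i$ define an algebra map $\Lambda\to\MGL$, and
\[
 \MGL\otimes_\Lambda\Lambda_0\simeq\MGL/(x_1,x_2,\dots)\simeq\MZ .
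\]
Let $\Lambda_{\ge n}$ be the part of $\Lambda$ in degrees at least $n$, a graded
left $\Lambda$-module, and put $M_n=\MGL\otimes_\Lambda\Lambda_{\ge n}$. Thus
$M_0=\MGL$. The terms $\MGL\otimes\Lambda^{\otimes j}\otimes\Lambda_{\ge n}$ of the
bar construction lie in $\cK_n$, so $M_n\in\cK_n$.

Truncating the action map $\Lambda\otimes\Lambda_n\to\Lambda_{\ge n}$ to degrees at
most $n$ gives an equivalence of left modules
$\Lambda_0\otimes\Lambda_n\simeq\Lambda_{\ge n}/\Lambda_{\ge n+1}$. Therefore
\[
 M_n/M_{n+1}\simeq\MZ\otimes\Lambda_n .
\]
So $\MGL/M_n$ is a finite iterated extension of objects $T^m\otimes\MZ$ with $m<n$.
These are right orthogonal to the generators of weight at least $n$, because the
motivic cohomology of $\R$ and $\C$ vanishes in negative weights. Hence
$M_n=f_n\MGL$, which proves (1) and (2).

For (3), consider the cofiber sequence
\[
 \Sigma^{-n\rho}\Be f_nE\to\Sigma^{-n\rho}\Be E\to\Sigma^{-n\rho}\Be(E/f_nE).
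\]
The first term is connective by (1). By (2), the last is a finite iterated
extension of objects $\Sigma^{-j\rho}\uZ_2$ with $j\ge1$. These have homotopy
Mackey functors only in negative degrees, since $S^{j\rho}$ is $1$-connective. So
the first map is the connective cover.
\end{proof}

\section{Betti realization in nonpositive weights}\label{sec:compare}

The goal of this section is the following comparison.

\begin{thm}\label{thm:compare}
If $X\in\cC_{\ge0}$ and $G$ is a sphere of weight at most $0$, then
\[
 \Be\colon\map_\cC(G,X)\to\map_\cE(\Be G,\Be X)
\]
is an equivalence.
\end{thm}

Write $D(G,X)$ for the fiber of this map. Let $\cN\subset\cC$ consist of those $X$
with $D(G,X)=0$ for all spheres $G$ of weight at most $0$, or equivalently for all
generators of weight at most $0$. This subcategory is localizing, and it is closed
under tensoring with spheres of nonnegative weight. So the theorem amounts to the
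claim that $\one\in\cN$.

\begin{lem}\label{lem:mz}
$\MZ$ lies in $\cN$.
\end{lem}

\begin{proof}
Since $D(G,\MZ)$ is $2$-complete, we may replace $\MZ$ by $\MF$. The map
$-1\colon S^0\to\mathbb G_m$ realizes to the inclusion $S^0\to S^\sigma$, so
$\Be[-1]=a\ne0$. As $[-1]$ is the Bockstein of $\tau$, the class $\Be\tau$ is
nonzero too, and so it equals $u$.

Let $m\ge0$. By Recollection~\ref{rec:point}, for $G=T^{-m}$ realization takes the
basis $\{\tau^i[-1]^j\}_{i+j=m}$ to the basis $\{u^ia^j\}_{i+j=m}$. For
$G=T^{-m}\otimes\Spec\C_+$ the homotopy of each side is one-dimensional, generated
by the restrictions of $\tau^m$ and $u^m$ respectively.
\end{proof}

\begin{lem}\label{lem:mgl}
$\MGL^{\otimes k}$ lies in $\cN$ for all $k\ge1$.
\end{lem}

\begin{proof}
Put $E=\MGL^{\otimes k}$, let $G$ be a generator of weight at most $0$, and let
$n\ge0$. By Proposition~\ref{prop:tower}(2) and Lemma~\ref{lem:mz}, $E/f_nE$ lies
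in $\cN$. Hence $D(G,E)\simeq D(G,f_nE)$.

The spectra $\map(G,X)$ and $\map(\Be G,\Be X)$ are $n$-connective for $X=T^m$ with
$m\ge n$. For the first this is Recollection~\ref{rec:conv}(1), and for the second
it holds because $S^{j\rho}$ is $j$-connective for $j\ge0$. The same then holds
for all $X\in\cK_n$, and in particular for $f_nE$. So $D(G,E)$ is
$(n-1)$-connective for every $n$, and it vanishes.
\end{proof}

\begin{lem}\label{lem:descent}
The maps $\one\to\Tot\MGL^{\otimes*+1}$ in $\cC$ and
$\Ss\to\Tot\MU_\R^{\otimes*+1}$ in $\cE$ are equivalences.
\end{lem}

\begin{proof}
Tested on the generators, the first claim is Recollection~\ref{rec:conv}(2) for
$\R$ and $\C$.

For the second we work before completion. Let $I$ be the fiber of $\Ss\to\MU_\R$.
The fiber of the map to the totalization is $\lim_nI^{\otimes n}$
\cite[Proposition 2.14]{MNN}, and we must show that it vanishes mod $2$. The
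underlying spectrum of $I$ is $1$-connective. So the underlying spectrum and the
homotopy orbits of $I^{\otimes n}$ are $n$-connective, and both towers have limit
zero. Isotropy separation now gives
\[
 \bigl(\lim\nolimits_nI^{\otimes n}\bigr)^{C_2}\simeq\lim\nolimits_n(\Phi^{C_2}I)^{\otimes n}.
\]
Since $\Phi^{C_2}\MU_\R\simeq\MO$, the right side is the fiber of
$\Ss\to\Tot\MO^{\otimes*+1}$. It vanishes mod $2$ by
Recollection~\ref{rec:conv}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Lemma~\ref{lem:descent} gives $D(G,\one)\simeq\Tot D(G,\MGL^{\otimes*+1})$, which
vanishes by Lemma~\ref{lem:mgl}.
\end{proof}

\section{Galois reconstruction}\label{sec:gr}

In this section we prove (GR), and read off the element $\ta$ and statement (GT).

Construction~\ref{cnstr:tower}, applied to the categories $\cC_{\ge n}$, makes
\[
 F=\Be f_\bullet\colon\cC\to\cE^{\Fil}
\]
a lax symmetric monoidal functor. It therefore lifts to a lax symmetric monoidal
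functor with values in $F\one$-modules, which we also call $F$. It preserves
colimits, because $f_n$ and $\Be$ do.

\begin{thm}\label{thm:model}
The functor $F\colon\cC\to\Mod(\cE^{\Fil};F\one)$ is a symmetric monoidal
equivalence. It takes $S^{p,q,w}$ to $\Sigma^{p+q\sigma}(F\one)(w)$, and
$\colim\circ F\simeq\Be$ as symmetric monoidal functors. Moreover,
$F\one\simeq R_\bullet$ as commutative algebras.
\end{thm}

\subsection{The filtered model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
\emph{$F$ is symmetric monoidal.} Let $G$ be a sphere of weight $w$. The equality
$G=f_wG$ defines a map $G(w)\to f_\bullet G$. In degree $n$, the composite
\[
 G(w)\otimes f_\bullet X\to f_\bullet G\otimes f_\bullet X\to f_\bullet(G\otimes X)
\]
is a map $G\otimes f_{n-w}X\to f_n(G\otimes X)$ over $G\otimes X$. There is only one
such map, so it is the equivalence \eqref{eq:shift}. Realizing, we get an
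equivalence
\[
 (\Be G)(w)\otimes FX\to F(G\otimes X).
\]
For $X=\one$ it says that $FG$ is the free $F\one$-module on $(\Be G)(w)$. For
general $X$ it then says that $FG\otimes_{F\one}FX\to F(G\otimes X)$ is an
equivalence. Both sides preserve colimits in $G$, so this holds for every
$G\in\cC$.

\emph{$F$ is an equivalence.} Consider the map
\[
 \map(\one,X)\to\map_{F\one}(F\one,FX)\simeq\map(\Ss,\Be f_0X).
\]
Neither side changes when $X$ is replaced by $f_0X$. For $X\in\cC_{\ge0}$ the map is
Betti realization, so it is an equivalence by Theorem~\ref{thm:compare}. Since $F$
is symmetric monoidal, $\map(G,X)\to\map_{F\one}(FG,FX)$ is an equivalence for every
sphere $G$, and then for every $G\in\cC$ by taking colimits. So $F$ is fully
faithful. Its image is closed under colimits and contains the generators
$\Sigma^{p+q\sigma}(F\one)(w)$, so it is essentially surjective.

\emph{The colimit.} The maps $f_nX\to X$ give a symmetric monoidal transformation
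$\colim FX\to\Be X$ between functors that preserve colimits. It is an equivalence
on spheres, hence on all objects.

\emph{The unit.} Let $E=\MGL^{\otimes k}$. By Proposition~\ref{prop:tower}(3) and
Construction~\ref{cnstr:tower}, the map from $FE$ to the constant filtered algebra
on $\Be E$ lifts uniquely to an equivalence of commutative algebras
$FE\simeq P_{2\bullet}\Be E$. The lift is natural for algebra maps between such $E$.
Being an equivalence, $F$ preserves limits. So Lemma~\ref{lem:descent} gives
\[
 F\one\simeq\Tot F(\MGL^{\otimes*+1})
 \simeq\Tot P_{2\bullet}\MU_{\R,2}^{\otimes*+1}=R_\bullet.\qedhere
\]
\end{proof}

\subsection{The element ta and the ta-local category}

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from \textup{(AD)}]
The objects $\Sigma^{p+q\sigma}R_\bullet(w)$ are compact generators of
$\Mod(\Sp_{C_2,i2}^{\Fil};R_\bullet)$. The thick subcategory they generate is closed
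under tensor products and consists of $2$-complete objects. So
Theorem~\ref{thm:model} identifies it with $\cC^f$ as a symmetric monoidal category.
Ind-completion gives
\[
 \AT_{i2}\simeq\Mod(\Sp_{C_2,i2}^{\Fil};R_\bullet).
\]
For $n\le0$ we have $R_n=\Be f_n\one=\Ss_2$. Thus $\colim R_\bullet=\Ss_2$, and the
colimit of a compact $R_\bullet$-module is already $2$-complete. Hence $\Be$ still
corresponds to $\colim$.

Next we check that the free module functor from $\Sp_{C_2,i2}$ corresponds to $c$.
Let $\cC^f_0$ be the thick subcategory generated by the spheres of weight $0$. By
Theorem~\ref{thm:compare}, $\Be\colon\cC^f_0\to\cE^f$ is an equivalence. Both
functors restrict to symmetric monoidal sections of it, so they agree.

Define $\ta\colon S_2^{0,0,-1}\to\one_2$ to be the map corresponding to the shift
$R_\bullet(-1)\to R_\bullet$. Tensoring with $Q$ turns it into a map $S^1\to Q_2$.
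Its realization is the colimit of the shift, which is the identity. By
Theorem~\ref{thm:compare} no other homotopy class has this realization, so $\ta$
is also the class constructed in \cite{BHS}. This proves (GR).

An $R_\bullet$-module is $\ta$-local exactly when its underlying filtered object is
constant. The colimit functor identifies such modules, symmetric monoidally, with
modules over $\colim R_\bullet=\Ss_2$. This proves (GT).
\end{proof}

\section{Modules over the cofiber of ta}\label{sec:ad}

It remains to prove (AD). Under (GR), $C\ta$ is the tensor product of $R_\bullet$
with the cofiber of the shift on the unit. By Recollection~\ref{rec:fil} it is a
commutative algebra, and
\begin{equation}\label{eq:gr}
 \Mod(\AT_{i2};C\ta)\simeq\Mod(\Sp_{C_2,i2}^{\Gr};\gr R_\bullet).
\end{equation}
So we have to identify the graded algebra $\gr R_\bullet$.

Put $H=\uZ_2$ and $\cH=\Mod(\Sp_{C_2,i2};H)$. The unit of $\cH$ has the discrete
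endomorphism ring $\Z_2$. So there is a unique symmetric monoidal left adjoint
$\cD(\Z)\to\cH$, which we write as $V\mapsto H\otimes_\Z V$. Let $L^*$ be the
cosimplicial graded commutative ring with
\[
 L^k_n=\pi_{2n}\MU^{\otimes k+1},
\]
and let $B=\Tot L^*$, a commutative algebra in $\cD(\Z)^{\Gr}$. Thus $B_n$ is the
Adams--Novikov cobar complex in internal degree $2n$.

\begin{prop}\label{prop:gr}
There is an $\cH$-linear symmetric monoidal autoequivalence $\Theta$ of $\cH^{\Gr}$,
with $(\Theta X)_n=\Sigma^{n\rho}X_n$, and an equivalence of commutative algebras
$\gr R_\bullet\simeq\Theta(H\otimes_\Z B)$.
\end{prop}

\subsection{A category of free modules}

Let $\cP\subset\cH^{\Gr}$ be the full subcategory of those $X$ such that $X_n$ is a
finite sum of copies of $\Sigma^{n\rho}H$ for all $n$, and is zero for $n\ll0$. It
contains the unit and is closed under tensor products. Write $\pi^e_*$ for the
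homotopy groups of the underlying spectrum.

\begin{lem}\label{lem:free}
The functor $\Pi X=(\pi^e_{2n}X_n)_{n\in\Z}$ is a symmetric monoidal equivalence from
$\cP$ to the ordinary category of bounded below, degreewise finite free graded
$\Z_2$-modules, with the symmetry that involves no signs.
\end{lem}

\begin{proof}
The exterior product makes $\Pi$ lax symmetric monoidal. No signs occur, because
only even homotopy groups are involved. The K\"unneth isomorphism for free
$\Z_2$-modules shows that $\Pi$ is symmetric monoidal on $\cP$, and it is clearly
essentially surjective. It is fully faithful because the space of endomorphisms of
$\Sigma^{n\rho}H$ in $\cH$ is the discrete set $\Z_2$, which acts on $\pi^e_{2n}$ by
scalars.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gr}]
Compose the symmetric monoidal functor $n\mapsto\Z_2(n)$ with $\Pi^{-1}$. The result
is a symmetric monoidal functor $\Z\to\cH^{\Gr}$ with
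$n\mapsto\Sigma^{n\rho}H(n)$. By the universal property of Day convolution, it
extends to an $\cH$-linear symmetric monoidal left adjoint
$\Theta\colon\cH^{\Gr}\to\cH^{\Gr}$. We have $(\Theta X)_n=\Sigma^{n\rho}X_n$, so
$\Theta$ is an equivalence. By construction there is a symmetric monoidal
isomorphism
\begin{equation}\label{eq:pitheta}
 \Pi\,\Theta(H\otimes_\Z V)\cong\Z_2\otimes V
\end{equation}
for bounded below, degreewise finite free graded abelian groups $V$.

Now let $A^*=\gr P_{2\bullet}\MU_{\R,2}^{\otimes*+1}$, so that
$\gr R_\bullet=\Tot A^*$. On underlying spectra $P_{2n}$ is $\tau_{\ge2n}$. Hence
\begin{equation}\label{eq:pia}
 (\pi^e_{2n}A^*_n)_n\cong\Z_2\otimes L^*
\end{equation}
as cosimplicial graded rings. By Proposition~\ref{prop:tower}, the $C_2$-spectrum
$A^k_n$ is a finite sum of copies of $\Sigma^{n\rho}H$, and is zero for $n<0$.

In particular, $A^k_0$ is the constant Green functor on the ring $\Z_2$. Its only
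endomorphism is the identity, so $A^*_0$ is the constant cosimplicial algebra on
$H$. The inclusion of the degree zero part therefore makes $A^*$ a cosimplicial
commutative algebra in $\cH^{\Gr}$. The $H$-module $\Sigma^{-n\rho}A^k_n$ is
discrete, and its restriction map is an isomorphism onto the free $\Z_2$-module
$\Z_2\otimes L^k_n$. A choice of basis shows that it is a free $H$-module. So $A^*$
lies in $\cP$.

By \eqref{eq:pitheta} and \eqref{eq:pia}, the functor $\Pi$ takes $A^*$ and
$\Theta(H\otimes_\Z L^*)$ to isomorphic cosimplicial graded rings.
Lemma~\ref{lem:free} thus gives an equivalence of cosimplicial commutative algebras
\[
 A^*\simeq\Theta(H\otimes_\Z L^*).
\]
Finally, the normalized complex of $L^*_n$ vanishes above cosimplicial degree $n$,
because the augmentation ideal of $\MU_*\MU$ begins in degree $2$. The same holds
after applying any additive functor. So in each degree the totalization is a finite
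limit, and it commutes with $H\otimes_\Z-$. We conclude that
$\Tot A^*\simeq\Theta(H\otimes_\Z B)$.
\end{proof}

\subsection{The algebraic fiber}

\begin{lem}\label{lem:mfg}
There is a $\Z$-linear symmetric monoidal equivalence
$\Mod(\cD(\Z)^{\Gr};B)\simeq\IndCoh(\Mfg)$ that takes $B(w)$ to $\omega^w$.
\end{lem}

\begin{proof}
By Quillen's theorem, $\Spec(L^*)/\mathbb G_m$ is the \v{C}ech nerve of the flat
cover $\Spec(L^0)/\mathbb G_m\to\Mfg$. So flat descent gives
$\QCoh(\Mfg)\simeq\Tot\Mod(\cD(\Z)^{\Gr};L^*)$. Base change along $B\to L^*$ is a
$\Z$-linear symmetric monoidal functor to this category, and it takes $B(w)$ to
$\omega^w$. It is fully faithful on these objects, since
\[
 \map_B(B(v),B(w))=B_{v-w}=\Tot L^*_{v-w}=\map(\omega^v,\omega^w).
\]
It therefore identifies the thick subcategories that they generate. Now
ind-complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(AD)}]
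There are symmetric monoidal equivalences under $\Sp_{C_2,i2}$,
\begin{align*}
 \Mod(\AT_{i2};C\ta)
 &\simeq\Mod(\cH^{\Gr};\Theta(H\otimes_\Z B))
   &&\text{by \eqref{eq:gr} and Proposition~\ref{prop:gr},}\\
 &\simeq\Mod(\cH^{\Gr};H\otimes_\Z B)
   &&\text{by applying }\Theta^{-1},\\
 &\simeq\cH\otimes_\Z\Mod(\cD(\Z)^{\Gr};B)
   &&\text{by base change,}\\
 &\simeq\cH\otimes_\Z\IndCoh(\Mfg)
   &&\text{by Lemma~\ref{lem:mfg}.}
\end{align*}
Base change for module categories is \cite[Theorem 4.8.5.16]{HA}. On the first
line, $C\ta\otimes S^{p,q,w}$ becomes the free module on $\Sigma^{p+q\sigma}H(w)$.
Applying $\Theta^{-1}$ gives the free module on $\Sigma^{p+q\sigma-w\rho}H(w)$, whose
final image is $\Sigma^{(p-w)+(q-w)\sigma}H\otimes\omega^w$.
\end{proof}

We also recover the additive description of the homotopy of $C\ta$ from \cite{BHS}.

\begin{cor}
There are isomorphisms of abelian groups
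\[
 \pi_{p,q,w}C\ta\cong\bigoplus_{w+j-s=p}
 \Ext^{s,2w}_{\MU_*\MU}\bigl(\MU_*,\MU_*\otimes\pi^{C_2}_{j+(q-w)\sigma}\uZ_2\bigr).
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:gr}, the left side is $\pi_{p-w}$ of
$\map(S^{(q-w)\sigma},H)\otimes_\Z B_w$. The first factor is an object of $\cD(\Z)$,
so it splits as the sum of its shifted homotopy groups. The second is the cobar
complex, which consists of free abelian groups.
\end{proof}

\appendix

\section{Recollections on filtered objects}\label{app:fil}

Let $\cD$ be a stable presentably symmetric monoidal category. Nothing in this
appendix is new; compare \cite[\S3]{Rot} and \cite[Appendices B and C]{BHS}.

\begin{rec}\label{rec:fil}
We write $\cD^{\Fil}$ for the category of diagrams
$\cdots\to X_1\to X_0\to X_{-1}\to\cdots$ and $\cD^{\Gr}$ for the category of
$\Z$-graded objects, both with Day convolution. An object of $\cD$ is regarded as a
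graded object in degree $0$, or as a filtered object that is constant in degrees at
most $0$ and zero above. In both categories we put $X(w)_n=X_{n-w}$. The structure
maps of a filtered object form the \emph{shift} $X(-1)\to X$.

The functors $\colim\colon\cD^{\Fil}\to\cD$ and $\gr\colon\cD^{\Fil}\to\cD^{\Gr}$ are
symmetric monoidal. The first is the localization onto the constant filtered
objects. The cofiber of the shift on the unit is a commutative algebra whose category
of modules is $\cD^{\Gr}$, and $\gr$ is base change to this algebra
\cite[\S3.2]{Rot}.
\end{rec}

\begin{cnstr}\label{cnstr:tower}
Let $\cdots\subset\cD_{\ge1}\subset\cD_{\ge0}\subset\cdots$ be coreflective
subcategories of $\cD$, with $\one\in\cD_{\ge0}$ and
$\cD_{\ge m}\otimes\cD_{\ge n}\subset\cD_{\ge m+n}$. Call a filtered object $X$
\emph{adapted} if $X_n\in\cD_{\ge n}$ for all $n$. The adapted objects form a
coreflective subcategory of $\cD^{\Fil}$, with coreflection computed degreewise. It
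contains the unit. It is closed under tensor products, because
$(X\otimes Y)_n=\colim_{i+j\ge n}X_i\otimes Y_j$. So the coreflection is right adjoint
to a symmetric monoidal functor, and is lax symmetric monoidal.

Applying it to constant filtered objects gives a lax symmetric monoidal functor
$\cD\to\cD^{\Fil}$, which sends an object to its tower of covers. By adjunction, a
map from an adapted commutative algebra to the constant algebra on $E$ lifts uniquely
and naturally to the tower of covers of $E$.

We use this for $\cC_{\ge n}\subset\cC$, where it gives $f_\bullet$, and for the
$n\rho$-fold suspensions of connective $C_2$-spectra, where it gives $P_{2\bullet}$.
\end{cnstr}

\end{document}
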